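\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cZ{\mathcal{Z}}
\def\I{I_*}
\def\lh{\hat\ell}
\def\tS{\tilde S}
\def\one{\mathbf{1}}

\begin{document}
\title{The Bruhat covering property for twisted involutions\\ in a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The role of reduced words for a twisted involution $y$ in a Coxeter group is played by the reduced words of certain group elements, called the atoms of $y$. If $w$ is an atom of $y$ and $wt$ covers $w$ in Bruhat order, then $wt$ may be an atom of another twisted involution $z$. Marberg conjectured that $z$ always depends only on $y$ and the reflection $t$, as it does for involutions in finite and affine symmetric groups. We disprove this conjecture. The number of possible $z$ is unbounded, both for twisted involutions in type $\tilde A$ and for ordinary involutions in types $\tilde B$, $\tilde C$, and $\tilde D$. On the other hand, we show in every Coxeter group that the conjecture holds when $t$ is not an inversion of $y$. Our counterexamples are verified by a description of atoms in terms of Bruhat order, which was conjectured by Hamaker, Marberg, and Pawlowski and which we prove in general.
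\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with length function $\ell$, Bruhat order $\leq$, Demazure product $\circ$, and set of reflections $T$. Fix an automorphism $w\mapsto w^*$ of $W$ which preserves $S$ and has order at most two. The set of \emph{twisted involutions} is $\I=\{y\in W: y^*=y^{-1}\}$, and the monoid $(W,\circ)$ acts on this set by
\[ y\bullet w=(w^*)^{-1}\circ y\circ w.\]
For $x,y\in\I$, write $\cA(x,y)$ for the set of shortest elements $w$ with $x\bullet w=y$. The elements of $\cA(y)=\cA(1,y)$ are the \emph{atoms} of $y$. Their reduced words go back to Richardson and Springer's work on symmetric varieties \cite{RS}, and were studied for arbitrary Coxeter groups by Hultman \cite{H1,H2}.

Each covering relation in $(W,\leq)$ has the form $w<wt$ with $t\in T$, and is determined by $w$ and $t$. Covering relations in $(\I,\leq)$ are harder to describe, but all of them come from covering relations between atoms. One is thus led to the sets
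\[ \cZ(y,t)=\{z\in\I : wt\in\cA(z)\text{ for some }w\in\cA(y)\text{ with }\ell(wt)=\ell(w)+1\}\]
for $y\in\I$ and $t\in T$. Since $y$ usually has many atoms, it is not clear how large such a set can be. The following is \cite[Conjecture 1.2]{M2}, where the asserted condition is called the \emph{Bruhat covering property}.

\begin{conjecture*}[Marberg \cite{M2}]
For every triple $(W,S,*)$ and all $y\in\I$ and $t\in T$, the set $\cZ(y,t)$ has at most one element.
\end{conjecture*}

When $*$ is the identity, this was proved for symmetric groups by Hamaker, Marberg, and Pawlowski \cite{HMP3} and for affine symmetric groups by Marberg \cite[Theorem 1.1]{M2}. In those cases it produces operators on involutions which substitute for multiplication by a reflection. These operators underlie the transition formulas for involution Schubert polynomials \cite{HMP3} and for affine involution Stanley symmetric functions \cite{MZ}; see \cite{CH,MMY} for recent extensions and applications. The conjecture predicts that such operators exist in all types. Our main result is that they do not.

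\begin{theorem*}[See Theorem \ref{family-thm}]
Let $n$ be a positive multiple of $4$. If $W=\tS_n$ is the affine symmetric group and $s_i^*=s_{n/2-i}$, then there are $y\in\I$ and $t\in T$ with $|\cZ(y,t)|\geq n/4$.
\end{theorem*}

A smaller counterexample, in $\tS_6$, appears in Example \ref{six-ex}. The failure is not caused by the diagram automorphism, and it also occurs in simply laced groups without one:

\begin{theorem*}[See Theorem \ref{untwisted-thm}]
Let $n$ be a positive multiple of $4$. If $W$ has type $\tilde B_n$, $\tilde C_n$, or $\tilde D_n$ and $*$ is the identity, then there are $y\in\I$ and $t\in T$ with $|\cZ(y,t)|\geq n/4$.
\end{theorem*}

Part of the conjecture does survive in complete generality.

\begin{theorem*}[See Theorem \ref{positive-thm}]
Let $(W,S,*)$ be arbitrary. If $y\in\I$ and $t\in T$ satisfy $yt>y$, then $|\cZ(y,t)|\leq 1$.
\end{theorem*}

Our method resembles Marberg's construction of bar operators for quasiparabolic conjugacy classes \cite[\S4.3]{M1}. The bar operator there is forced by a formula which involves a choice of word for a twisted involution $y$. To see that the choice is immaterial, one replaces the word by $y$ itself: up to a scalar, the operator sends the basis element indexed by $y$ to $\overline{H_y}$ times the one indexed by $y^{-1}$. We make a similar substitution in the group rather than in the Iwahori-Hecke algebra. It tells us that every atom $w$ of $y$ is a suffix of $y$, and that multiplication by $y$ carries $w^*$ to a subword of $w$. The first fact leads to the positive result above. The second has a converse, which settles \cite[Conjecture 4.2]{HMP2}:

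\begin{theorem*}[See Theorem \ref{test-thm}]
Let $(W,S,*)$ be arbitrary and $x,y\in\I$. If $\cA(x,y)$ is nonempty, then it is the set of shortest elements $w\in W$ with $w^*y\leq xw$.
\end{theorem*}

Hamaker, Marberg, and Pawlowski \cite{HMP2} showed that atoms satisfy this inequality, and proved the theorem when $W$ is finite and $x=1$. The general proof is short. It lets us certify atoms without writing down any words, which is what makes our infinite families of counterexamples tractable.

Section \ref{prelim-sect} collects background, and Section \ref{general-sect} contains the results valid in all Coxeter groups. The counterexamples are in Section \ref{counter-sect}, and some remaining questions are in Section \ref{problem-sect}.

\section{Preliminaries}\label{prelim-sect}

Throughout, $(W,S,*)$ is as in the introduction. A product $w_1w_2\cdots w_k$ is \emph{reduced} if its length is $\sum_i\ell(w_i)$. We write $a\leq_L w$, and call $a$ a \emph{suffix} of $w$, if $w=ba$ for a reduced product $ba$.

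\subsection{Twisted involutions}

The Demazure product is the associative product on $W$ with $s\circ s=s$ for $s\in S$ and $u\circ v=uv$ whenever $uv$ is reduced. The element $u\circ v$ is the greatest product $u'v'$ with $u'\leq u$ and $v'\leq v$; see \cite[\S3]{KM}. Hence $uv\leq u\circ v$, and $\circ$ is order-preserving in each argument. It is clear from the definition that $v\leq_L u\circ v$.

For $y\in\I$ and $s\in S$, let
\[ y\rtimes s=\begin{cases} s^*ys&\text{if }s^*y\neq ys\\ ys&\text{if }s^*y=ys,\end{cases}\]
so that $(y\rtimes s)\rtimes s=y$. The following facts are due to Hultman \cite{H1,H2}; they are restated in this form in \cite[\S2]{HMP2}.

\begin{proposition}[Hultman \cite{H1,H2}]\label{basic-prop}
The poset $(\I,\leq)$ is graded. Write $\lh$ for its rank function, and let $y\in\I$ and $s\in S$.
\begin{enumerate}
\item[(a)] If $ys<y$ then $y\bullet s=y$ and $\lh(y\rtimes s)=\lh(y)-1$.
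\item[(b)] If $ys>y$ then $y\bullet s=y\rtimes s$ and $\lh(y\rtimes s)=\lh(y)+1$. In this case $\ell(y\rtimes s)-\ell(y)$ is $2$ if $s^*y\neq ys$ and $1$ otherwise.
\end{enumerate}
\end{proposition}

\subsection{Atoms}

Proposition \ref{basic-prop} gives $\lh(x\bullet w)\leq\lh(x)+\ell(w)$. Every letter in a shortest word leading from $x$ to $y$ must raise the rank, so
\begin{equation}\label{atom-eq}
w\in\cA(x,y)\quad\Leftrightarrow\quad x\bullet w=y\text{ and }\ell(w)=\lh(y)-\lh(x).
\end{equation}
Equivalently, if $w=r_1\cdots r_k$ is a reduced word, then $w\in\cA(x,y)$ if and only if the sequence with $x_0=x$ and $x_j=x_{j-1}\rtimes r_j$ is increasing and ends at $y$. We use three consequences without comment.
\begin{itemize}
\item If $w\in\cA(x,y)$, then $x$ is determined by $w$ and $y$.
\item If $ba\in\cA(x,z)$ is a reduced product and $y=x\bullet b$, then $b\in\cA(x,y)$ and $a\in\cA(y,z)$.
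\item If $b\in\cA(x,y)$ and $a\in\cA(y,z)$, then $ba$ is reduced and belongs to $\cA(x,z)$.
\end{itemize}

The next lemma is the substitution described in the introduction. Its inequality is \cite[Proposition 4.5]{HMP2}.

\begin{lemma}\label{suffix-lem}
If $w\in\cA(x,y)$, then $w\leq_L y$ and $w^*y\leq xw$.
\end{lemma}

\begin{proof}
Define $r_j$ and $x_j$ as above, and let $u$ be the product, in order, of the letters $r_j$ with $r_j^*x_{j-1}\neq x_{j-1}r_j$. For each of the remaining letters we have $x_j=r_j^*x_{j-1}=x_{j-1}r_j$. Therefore
\[ y=(u^*)^{-1}xw=(w^*)^{-1}xu,\]
and both products are reduced by Proposition \ref{basic-prop}(b). The first shows that $w\leq_L y$ and that $xw$ is reduced. The second shows that $w^*y=xu$, which is the product of a subword of a reduced word for $xw$.
\end{proof}

\section{Results for arbitrary Coxeter groups}\label{general-sect}

\subsection{A test for atoms}

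\begin{theorem}\label{test-thm}
Let $x,y\in\I$ and $w\in W$. If $w^*y\leq xw$ then $\ell(w)\geq\lh(y)-\lh(x)$, with equality if and only if $w\in\cA(x,y)$. Consequently, if $\cA(x,y)$ is nonempty, then it consists of the shortest elements $w$ with $w^*y\leq xw$.
\end{theorem}

\begin{proof}
If $w^*y\leq xw$, then
\[ y=(w^*)^{-1}(w^*y)\leq (w^*)^{-1}\circ(w^*y)\leq (w^*)^{-1}\circ x\circ w=x\bullet w.\]
Hence $\lh(y)\leq\lh(x\bullet w)\leq\lh(x)+\ell(w)$. If the outer terms are equal, then $y=x\bullet w$ since $\I$ is graded. The first claim now follows from \eqref{atom-eq}, and the second from Lemma \ref{suffix-lem}.
\end{proof}

\begin{corollary}\label{test-cor}
If $y\in\I$ and $w\in W$ satisfy $w^*y\leq w$ and $\ell(w)=\lh(y)$, then $w\in\cA(y)$.
\end{corollary}

\subsection{Covering relations}

Fix $y\in\I$ and $t\in T$, and define
\[ \cE(y,t)=\{a\in W: a\leq_L y\text{ and }at>a\text{ and }ata^{-1}\in S\}.\]
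This finite set is partially ordered by $\leq_L$. Its definition does not mention atoms, but it controls $\cZ(y,t)$ in the following way.

\begin{proposition}\label{bound-prop}
Suppose $w\in\cA(y)$ and $\ell(wt)=\ell(w)+1$. Then there is a minimal element $d$ of $\cE(y,t)$ and a unique $x\in\I$ with $d\in\cA(x,y)$, such that $1\bullet wt=x\bullet dt$. Thus $|\cZ(y,t)|$ is at most the number of minimal elements of $\cE(y,t)$.
\end{proposition}

\begin{proof}
By the strong exchange condition there are reduced products $w=ba$ and $wt=bsa$ with $s\in S$. Then $ata^{-1}=s$, and $a\leq_L w\leq_L y$ by Lemma \ref{suffix-lem}, so $a\in\cE(y,t)$. Choose a minimal element $d\leq_L a$ of $\cE(y,t)$, write $w=ed$, and set $x=1\bullet e$. Then $d\in\cA(x,y)$. Since $\ell(dt)=\ell(d)+1$, the product $wt=e\cdot dt$ is reduced, so $1\bullet wt=x\bullet dt$.
\end{proof}

We next show that there is at most one minimal element when $yt>y$. The ideas in the following two proofs come from the theory of shards and canonical join representations, due to Reading \cite{Reading} and Reading and Speyer \cite[\S8]{ReadingSpeyer}. We give direct arguments for the statements we need.

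\begin{lemma}\label{below-lem}
Each $a\in\cE(y,t)$ lies above exactly one minimal element of $\cE(y,t)$.
\end{lemma}

\begin{proof}
Let $s=ata^{-1}$. Suppose $J$ is a set of left descents of $at=sa$ which contains $s$. Then $\langle J\rangle$ is finite, with longest element $w_J$, and there is a reduced product $at=w_Ja_J$. The product $a=(sw_J)a_J$ is also reduced and $a_Jta_J^{-1}=w_Jsw_J\in S$. As $t$ is not an inversion of $a$, it is not an inversion of $a_J$. Hence $a_J\in\cE(y,t)$. Note that $a_{J'}\leq_L a_J$ if $J\subset J'$, and that $a_J\neq a$ if $|J|\geq2$.

Let $d\in\cE(y,t)$ with $d<_La$. We claim that $d\leq_La_J$ for some $J$ of size two. Write $a=cd$ and $s'=dtd^{-1}$. Then $at=scd=cs'd$, and both products are reduced. If $r$ is a left descent of $c$, then $r\neq s$, and both $r$ and $s$ are left descents of $sc=cs'$. For $J=\{r,s\}$ we therefore have a reduced product $sc=w_Je$. Thus $a_J=ed$, which proves the claim.

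Now argue by induction on $\ell(a)$. If $a$ is not minimal and $d_1,d_2\leq_La$ are minimal, choose sets $J_i$ of size two with $d_i\leq_La_{J_i}$. Let $d$ be a minimal element below $a_{J_1\cup J_2}$. Both $d$ and $d_i$ lie below $a_{J_i}$, which is shorter than $a$, so $d_1=d=d_2$.
\end{proof}

\begin{lemma}\label{least-lem}
If $yt>y$ then $\cE(y,t)$ has at most one minimal element.
\end{lemma}

\begin{proof}
On passing to a standard parabolic subgroup containing $y$ and $t$, we may assume that $S$ is finite. We use the geometric representation and the Tits cone, which is convex \cite[\S5.13]{Hu}. Let $\beta$ be the positive root of $t$, and let $N(a)$ be the set of positive roots sent to negative roots by $a$. Then $a\leq_Ly$ if and only if $N(a)\subset N(y)$, and by hypothesis $\beta\notin N(y)$.

For $a\in\cE(y,t)$, let $F_a$ be the set of points which vanish on $\beta$, are negative on $N(a)$, and are positive on all other positive roots. This is an open facet of a chamber, and so is a nonempty open subset of the hyperplane $\beta^\perp$.

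Let $a,a'\in\cE(y,t)$, and consider a line segment from a point of $F_a$ to a point of $F_{a'}$. Apart from $\beta$, any positive root which is zero or negative somewhere on the segment lies in the finite set $N(a)\cup N(a')\subset N(y)$. After finitely many points are removed, the segment therefore consists of intervals contained in sets $F_b$ with $b\in\cE(y,t)$. Choose the endpoints generically, so that two roots vanish at the same point of the segment only if they are linearly dependent modulo $\beta$.

Let $F_b$ and $F_{b'}$ contain consecutive intervals. Suppose there are roots $\gamma\in N(b)\setminus N(b')$ and $\gamma'\in N(b')\setminus N(b)$. Both vanish at the point between the two intervals, so $\kappa\beta=c\gamma+c'\gamma'$ for some scalars with $(c,c')\neq(0,0)$. Since $\gamma$ and $\gamma'$ have opposite signs on $F_b$, we may assume that $c,c'>0$, and then $\kappa>0$. But $y\gamma$ and $y\gamma'$ are negative, so $y\beta$ is negative, which is a contradiction.

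Hence $b$ and $b'$ are comparable under $\leq_L$. By Lemma \ref{below-lem} they lie above the same minimal element, and so the same is true of $a$ and $a'$.
\end{proof}

\begin{theorem}\label{positive-thm}
Suppose $y\in\I$ and $t\in T$ satisfy $yt>y$. Then $|\cZ(y,t)|\leq1$. More precisely, assume that some $w\in\cA(y)$ has $\ell(wt)=\ell(w)+1$. Let $d$ be the least element of $\cE(y,t)$, and define $x$ by $d\in\cA(x,y)$. Then $wt\in\cA(x\bullet dt)$ for every such $w$.
\end{theorem}

\begin{proof}
Proposition \ref{bound-prop} and Lemma \ref{least-lem} show that $z=1\bullet wt$ is equal to $x\bullet dt$. Since $wt>w$, we have $z\geq y$. The element $wt$ is a suffix of $z$ and has $t$ as an inversion, so $zt<z$ and therefore $z\neq y$. Thus $\lh(z)\geq\lh(y)+1=\ell(wt)$, which means that $wt\in\cA(z)$.
\end{proof}

\section{Counterexamples}\label{counter-sect}

\subsection{Affine permutations}

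Let $n=2m\geq4$. The group $\tS_n$ consists of the bijections $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^nw(i)=\binom{n+1}{2}$. We specify $w$ by its window $[w(1),\dots,w(n)]$. For $i<j$ not congruent modulo $n$, let $t_{i,j}$ be the reflection exchanging $i$ and $j$, and set $s_i=t_{i,i+1}$. Then $wt_{i,j}<w$ if and only if $w(i)>w(j)$, and
\begin{equation}\label{length-eq}
\ell(w)=\sum_{1\leq i<j\leq n}\left|\left\lfloor\frac{w(j)-w(i)}{n}\right\rfloor\right|;
\end{equation}
see \cite[\S8.3]{BB}. Define
\[\theta(i)=3m+1-i\qquad\text{and}\qquad w^*=\theta w\theta,\]
so that $s_i^*=s_{m-i}$. An element $y\in\tS_n$ belongs to $\I$ if and only if $Y=\theta y$ squares to the identity. Such a map satisfies $Y(i+n)=Y(i)-n$, so it permutes $\ZZ/n\ZZ$. Write $\mathrm{fix}(Y)$ for the number of residue classes that it preserves.

\begin{lemma}\label{rank-lem}
If $y\in\I$ and $Y=\theta y$, then $\lh(y)=\frac12\ell(y)+\frac14\left(\mathrm{fix}(Y)-\mathrm{fix}(\theta)\right)$.
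\end{lemma}

\begin{proof}
This holds for $y=1$, so it is enough to compare $y$ with $y\rtimes s_i$ when $ys_i>y$, that is, when $Y(i)>Y(i+1)$. If $s_iY\neq Ys_i$, then $Y$ is replaced by $s_iYs_i$. The length increases by two and $\mathrm{fix}(Y)$ is unchanged. If $s_iY=Ys_i$, then $Y$ maps $\{i,i+1\}$ in decreasing order onto a translate of this set by a multiple of $n$. On replacing $Y$ by $Ys_i$, the length increases by one and $\mathrm{fix}(Y)$ increases by two.
\end{proof}

Before turning to the general construction, we give an example which can be checked from Proposition \ref{basic-prop} alone.

\begin{example}\label{six-ex}
Let $n=6$, so that $s_i^*=s_{3-i}$. Define
\[ w=s_0s_4s_3s_2s_5s_4s_3s_1s_2s_3s_4s_5=[5,7,2,3,4,0]\qquad\text{and}\qquad t=t_{1,12}=w^{-1}s_5w.\]
The table below shows the effect of applying the letters of $w$ in turn, first to $1$ and then to $1\bullet s_5$. Every step is an ascent in both columns.
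\[
\begin{array}{c|l|l}
\text{start}&[1,2,3,4,5,6]&[1,2,3,5,6,4]\\ \hline
s_0&[0,2,4,3,5,7]&[-3,2,4,5,6,7]\\
s_4&[-1,2,4,6,3,7]&[-3,2,4,6,5,7]\\
s_3&[-1,2,7,4,3,6]&[-3,2,7,4,5,6]\\
s_2&[-1,8,1,4,3,6]&[-3,8,1,4,5,6]\\
s_5&[-2,8,1,5,6,3]&[-3,8,1,5,6,4]\\
s_4&[-2,8,1,6,5,3]&[-3,8,1,6,5,4]\\
s_3&[-2,8,7,0,5,3]&[-3,8,7,0,5,4]\\
s_1&[9,-2,7,0,5,2]&[9,-4,7,0,5,4]\\
s_2&[9,8,-2,0,5,1]&[9,8,-5,0,5,4]\\
s_3&[9,8,1,-2,5,0]&[9,8,1,-6,5,4]\\
s_4&[9,8,1,6,-2,-1]&[9,8,1,6,-7,4]\\
s_5&[9,8,1,6,-1,-2]&[9,8,1,6,5,-8]
\end{array}
\]
Write $y$ and $z$ for the entries in the last row. Then $w\in\cA(y)$ and $wt=s_5w\in\cA(z)$, so $z\in\cZ(y,t)$.

Conjugation by $i\mapsto7-i$ is the diagram automorphism $s_i\mapsto s_{-i}$, which commutes with $*$. It fixes $y$ and $t$ but sends $z$ to $z'=[15,2,1,6,-1,-2]$. Thus $\cZ(y,t)$ contains the distinct elements $z$ and $z'$.
\end{example}

\subsection{An unbounded family}

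From now on assume that $m$ is even. For $1\leq i\leq n$ define
\[ Y(i)=\begin{cases} i&\text{if $i$ is odd}\\ i+n&\text{if $i$ is even,}\end{cases}\]
and extend by $Y(i+n)=Y(i)-n$. Then $Y^2=1$, and the values of $y=\theta Y$ on $1,\dots,n$ sum to $2m^2+m=\binom{n+1}{2}$. Hence $y\in\I$.

\begin{theorem}\label{family-thm}
Let $t=t_{1,2n}$. For each $p\in\{2,6,10,\dots,n-2\}$ the element $z_p=y\rtimes s_p$ belongs to $\cZ(y,t)$. These elements are distinct, so $|\cZ(y,t)|\geq n/4$.
\end{theorem}

We prove this after constructing, for each $p$, a suitable atom $w_p$ of $y$. First we compute the rank of $y$. In \eqref{length-eq} for $y$, a pair $i<j$ contributes $1$ if $i$ and $j$ have the same parity, $2$ if $i$ is odd and $j$ is even, and $0$ otherwise. Hence $\ell(y)=2\binom m2+2\binom{m+1}{2}=2m^2$. Since $\mathrm{fix}(Y)=n$ and $\mathrm{fix}(\theta)=0$, Lemma \ref{rank-lem} gives
\begin{equation}\label{ranky-eq}
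\lh(y)=m^2+m/2.
\end{equation}

Fix $p$ as in the theorem. Partition $\{1,\dots,n\}$ into the following two-element blocks, where any of the lists (i), (ii), (v), and (vi) may be empty:
\begin{enumerate}
\item[(i)] $\{p+3,p+5\},\ \{p+7,p+9\},\ \dots,\ \{n-3,n-1\}$;
\item[(ii)] $\{p+2,p+4\},\ \{p+6,p+8\},\ \dots,\ \{n-4,n-2\}$;
\item[(iii)] $\{1,p+1\}$;
\item[(iv)] $\{p,n\}$;
\item[(v)] $\{3,5\},\ \{7,9\},\ \dots,\ \{p-3,p-1\}$;
\item[(vi)] $\{2,4\},\ \{6,8\},\ \dots,\ \{p-4,p-2\}$.
\end{enumerate}
Number the blocks $B_1,\dots,B_m$ in the order listed, and call a block \emph{odd} or \emph{even} according to the parity of its elements. Let $h=3m/2$, so that $\theta(i)=2h+1-i$. If $B_k=\{i<j\}$, then set
\begin{equation}\label{w-eq}
\bigl(w_p(i),w_p(j)\bigr)=\begin{cases}(h+k,\ h+1-k)&\text{if $B_k$ is odd}\\ (h+1-k,\ h+k-n)&\text{if $B_k$ is even.}\end{cases}
\end{equation}
These values represent every residue class modulo $n$ and have sum $2m^2+m$, so they define an element $w_p\in\tS_n$. Note that $w_p(i)>w_p(j)$ in both cases.

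\begin{lemma}\label{length-lem}
It holds that $\ell(w_p)=m^2+m/2$.
\end{lemma}

\begin{proof}
Write $w=w_p$. We group the terms of \eqref{length-eq} by blocks. At two positions of the same parity the values of $w$ differ by less than $n$. Such a pair contributes $1$ if it is inverted by $w$, and $0$ otherwise. In particular, each of the $m$ blocks contributes $1$.

Next take two blocks of the same parity. Label them $\{i<j\}$ and $\{i'<j'\}$, with $\{i'<j'\}$ the later block if they are odd and the earlier block if they are even. Then
\[ w(j')<w(j)<w(i)<w(i').\]
By our choice of order, one of the conditions $j<i'$ or $j'<i$ or $i<i'<j'<j$ holds. (The last occurs for (iii) with a block in (v), and for (iv) with a block in (ii).) In each case exactly two of the four pairs meeting both blocks are inverted. There are $m/2$ blocks of each parity, so these terms contribute $4\binom{m/2}{2}$ in total.

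Finally take an odd block $B_k=\{i<j\}$ and an even block $B_l=\{i'<j'\}$. Then
\begin{align*}
w(i)-w(i')&=k+l-1,& w(j)-w(j')&=n+1-k-l,\\
w(i)-w(j')&=n+k-l,& w(j)-w(i')&=l-k.
\end{align*}
We claim that these four pairs together contribute the number of them in which the odd position precedes the even one. If $k<l$, then all four differences lie strictly between $0$ and $n$, and the claim holds term by term.

If $k>l$, then $B_k$ lies in (iii) and $B_l$ in (ii), or else $B_k$ lies in (v) and $B_l$ in (ii) or (iv). In all of these cases $j<i'$. The four contributions are then $1$, $1$, $2$, and $0$, so the claim holds again. Summing over $k$ and $l$ gives the number of pairs $a<b$ in $\{1,\dots,n\}$ with $a$ odd and $b$ even, which is $\binom{m+1}{2}$. Thus
\[\ell(w)=m+4\binom{m/2}{2}+\binom{m+1}{2}=m^2+m/2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{family-thm}]
Write $w=w_p$, and let $t_B=t_{i,j}$ for a block $B=\{i<j\}$. We have $w^*y=\theta wY$. It follows from \eqref{w-eq} that this map sends $i\mapsto w(j)$ and $j\mapsto w(i)$ for each block $\{i<j\}$, so
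\[ w^*y=w\prod_Bt_B.\]
The blocks are disjoint and each is inverted by $w$. Multiplying by the reflections $t_B$ one at a time therefore lowers the length at each step, so $w^*y\leq w$. By \eqref{ranky-eq}, Lemma \ref{length-lem}, and Corollary \ref{test-cor}, we conclude that $w\in\cA(y)$.

Let $k$ be the index with $B_k=\{1,p+1\}$, so that $B_{k+1}=\{p,n\}$. Then $w(1)=h+k$ and $w(2n)=h+k+1$. Hence the element $v=wt$ satisfies
\begin{equation}\label{simple-eq}
v=s_{h+k}w\qquad\text{and}\qquad\ell(v)=\ell(w)+1.
\end{equation}
On the blocks other than $B_k$ and $B_{k+1}$ it agrees with $w$, while
\[ v(1)=h+k+1,\qquad v(p)=h-k,\qquad v(p+1)=h+1-k,\qquad v(n)=h+k-n.\]

Since $Y(p)>Y(p+1)$, we have $\lh(z_p)=\lh(y)+1=\ell(v)$. The map $Z_p=\theta z_p=s_pYs_p$ has $Z_p(p)=p$ and $Z_p(p+1)=p+1+n$, and agrees with $Y$ on the rest of $\{1,\dots,n\}$. In particular, the elements $z_p$ are distinct. Evaluating $v^*z_p=\theta vZ_p$ at $1$, $p$, $p+1$, and $n$ gives $v(p)$, $v(1)$, $v(n)$, and $v(p+1)$, respectively. Therefore
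\[ v^*z_p=v\cdot t_{1,p}\cdot t_{p+1,n}\cdot\prod_{B\neq B_k,B_{k+1}}t_B.\]
As $v(1)>v(p)$ and $v(p+1)>v(n)$, we deduce as before that $v^*z_p\leq v$. Corollary \ref{test-cor} now shows that $wt\in\cA(z_p)$.
\end{proof}

\begin{remark}
In this family $y(1)-y(2n)=n-1$, so $yt<y$, as Theorem \ref{positive-thm} requires.
\end{remark}

\subsection{Ordinary involutions}

To remove the diagram automorphism, we restate the definition of an atom in terms of galleries. Suppose $W$ is a discrete reflection group acting on a Euclidean space, and $S$ is the set of reflections in the walls of a chamber $A_0$. Suppose also that $w^*=\theta w\theta$ for an isometry $\theta$ with $\theta^2=1$ and $\theta A_0=A_0$. We allow $\theta=1$.

Consider a minimal gallery $A_0,A_1,\dots,A_k=a^{-1}A_0$. Let $H_j$ be the wall between $A_{j-1}$ and $A_j$, and let $\rho_j$ be the reflection in $H_j$. Given $X\in\theta W$ with $X^2=1$, define $X_0=X$ and
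\[ X_j=\begin{cases}X_{j-1}\rho_j&\text{if $X_{j-1}$ commutes with $\rho_j$}\\ X_{j-1}&\text{otherwise.}\end{cases}\]
Say that the gallery \emph{lowers $X$ to $X_k$} if $H_j$ separates $A_{j-1}$ from $X_{j-1}A_{j-1}$ for every $j$.

\begin{lemma}\label{gallery-lem}
For $x\in\I$, we have $a\in\cA(x,\theta X)$ if and only if the gallery lowers $X$ to $X_k$ and $x=\theta aX_ka^{-1}$.
\end{lemma}

\begin{proof}
Write $A_j=a_j^{-1}A_0$ where $a_j=r_j\cdots r_1$ with $r_i\in S$, so that $\rho_j=a_{j-1}^{-1}r_ja_{j-1}$. Set $x_j=\theta a_jX_ja_j^{-1}$. Then $x_0=\theta X$, and the rule for $X_j$ says exactly that $x_j=x_{j-1}\rtimes r_j$.

We have $x_{j-1}r_j<x_{j-1}$ if and only if the wall of $r_j$ separates $A_0$ from $x_{j-1}^{-1}A_0=a_{j-1}X_{j-1}A_{j-1}$. On applying $a_{j-1}^{-1}$, this becomes the condition that $H_j$ separates $A_{j-1}$ from $X_{j-1}A_{j-1}$. The lemma now follows from the description of atoms after \eqref{atom-eq}.
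\end{proof}

\begin{theorem}\label{untwisted-thm}
Let $n$ be a positive multiple of $4$, and let $\tilde W$ be a Coxeter group of type $\tilde B_n$, $\tilde C_n$, or $\tilde D_n$, with $*$ the identity. Then $\tilde W$ contains an involution $Y$ and a reflection $t$ with $|\cZ(Y,t)|\geq n/4$.
\end{theorem}

\begin{proof}
We first realize the previous example geometrically. Identify $\RR^n$ with the space of functions $f:\ZZ\to\RR$ satisfying $f(i+n)=f(i)+1$, using the coordinates $f_i=f(i)$ for $1\leq i\leq n$. Let $\one=(1,\dots,1)$. A bijection $g$ of $\ZZ$ with $g(i+n)=g(i)+\varepsilon n$, where $\varepsilon=\pm1$, acts faithfully on this space by $f\mapsto\varepsilon\cdot f\circ g^{-1}$.

In this way $\tS_n$ becomes the group generated by the reflections in the \emph{difference walls} $f_i-f_j=c$ for $c\in\ZZ$. Its fundamental chamber $A_0$ consists of the increasing functions, and is preserved by $\theta$. Every $X\in\theta\tS_n$ satisfies
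\begin{equation}\label{reverse-eq}
X(f+L\one)=Xf-L\one\qquad\text{for }L\in\RR.
\end{equation}

The group $\tilde W$ is generated by the reflections in the difference walls and the walls $f_i+f_j=c$ for $c\in\ZZ$, together with the walls $f_i=c$ for $c\in\ZZ$ in type $\tilde B_n$ and for $c\in\frac12\ZZ$ in type $\tilde C_n$. The map $Y$ from Theorem \ref{family-thm} acts by $f_i\mapsto-f_i$ for odd $i$ and $f_i\mapsto-f_i-1$ for even $i$. This is an even number of sign changes followed by an integer translation with even coordinate sum $-m$. Hence $Y$ lies in the group of type $\tilde D_n$, and so $\theta\tS_n=Y\tS_n\subset\tilde W$ in all three cases. We show that the isometries $Y$, $t$, and $Z_p$ satisfy $Z_p\in\cZ(Y,t)$ in $\tilde W$.

By \eqref{simple-eq} we have $w_pt=sw_p$ for a simple generator $s$ of $\tS_n$ depending on $p$. Thus the mirror $H$ of $t$ is a wall of the chamber $C_p=w_p^{-1}A_0$. Choose a generic point $f\in A_0$, and for each $p$ a generic point $f^p$ in the facet of $C_p$ contained in $H$. The segment from $f$ to $f^p$ determines a minimal gallery from $A_0$ to $C_p$.

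We know that $w_p\in\cA(1,y)$ and $w_p\in\cA(1\bullet s,z_p)$. By Lemma \ref{gallery-lem}, this gallery lowers $Y$ to the element $M_p=w_p^{-1}\theta w_p$, which preserves $C_p$. It also lowers $Z_p$ to the element $M'_p$ which is $M_pt$ if $M_p$ commutes with $t$, and $tM_pt$ otherwise.

Now replace each segment by the one from $f+2L\one$ to $f^p+L\one$, for a large number $L$. The new segment crosses the same difference walls in the same order. If $L$ is large enough, then all coordinates are positive and decreasing along each new segment. Only finitely many involutions $X_j$ occur in the galleries above. By \eqref{reverse-eq}, we may assume that each of these maps the new segments to points whose coordinates are all negative.

After a small perturbation of $f$ and the points $f^p\in H$, the new segments determine minimal galleries for $\tilde W$. These start at a common chamber $\tilde A_0$, which we take as the fundamental chamber of $\tilde W$. The gallery indexed by $p$ ends at a chamber $\tilde C_p=a_p^{-1}\tilde A_0\subset C_p$ which has $H$ as a wall.

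We claim that this gallery again lowers $Y$ to $M_p$ and $Z_p$ to $M'_p$. At a difference wall, both the separation condition and the rule for $X_j$ are the same as in the original gallery. Any other wall which is crossed has the form $\lambda=c$, where $\lambda$ is $f_i$ or $f_i+f_j$ and $c>0$, and the gallery passes from $\lambda>c$ to $\lambda<c$. The current involution sends the crossing point to a point with $\lambda<0$. It follows that the separation condition holds. It also follows that the current involution does not preserve this wall, so it does not commute with the corresponding reflection and is left unchanged. This proves the claim.

Set $x=a_pM_pa_p^{-1}$ and $\tilde s=a_pta_p^{-1}$, so that $\tilde s$ is a simple generator of $\tilde W$. The chambers $\tilde C_p$ and $M_p\tilde C_p$ both lie in $C_p$, so they are not separated by $H$. Hence $x\tilde s>x$ and $x\bullet\tilde s=a_pM'_pa_p^{-1}$. Lemma \ref{gallery-lem}, applied to $\tilde W$ with $\theta=1$, gives
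\[ a_p\in\cA(x,Y)\qquad\text{and}\qquad a_p\in\cA(x\bullet\tilde s,Z_p).\]
For any $b\in\cA(x)$ we therefore have $ba_p\in\cA(Y)$ and $ba_pt=b\tilde sa_p\in\cA(Z_p)$, and both products $ba_p$ and $b\tilde sa_p$ are reduced. Thus $Z_p\in\cZ(Y,t)$. The $n/4$ isometries $Z_p$ are distinct.
\end{proof}

\section{Problems}\label{problem-sect}

All of our counterexamples lie in affine Weyl groups. The argument uses the pairs of parallel walls in these groups, and says nothing about the finite case.

\begin{problem}
Does the Bruhat covering property hold in every finite Coxeter group? By Theorem \ref{positive-thm}, it is enough to consider reflections $t$ with $yt<y$.
\end{problem}

Example \ref{six-ex} has rank six, and the lower bound in Theorem \ref{family-thm} grows linearly with the rank. We do not know if either is optimal.

\begin{problem}
Find the smallest rank in which the covering property fails. Is $|\cZ(y,t)|$ bounded by a function of $|S|$?
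\end{problem}

Proposition \ref{bound-prop} shows that each covering relation $y<z$ in $\I$ can be labeled by a reflection $t$ together with a minimal element of $\cE(y,t)$, and that this label determines $z$. It is natural to ask which labels occur.

\begin{problem}
For $yt<y$, characterize the minimal elements of $\cE(y,t)$ which give rise to elements of $\cZ(y,t)$, and determine when two of them give the same element.
\end{problem}

\end{document}
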